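\documentclass[onecolumn]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Existence Criteria for Variational and Potential Formulations of Stochastic Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that Stochastic Partial Differential Equations (SPDEs) with arbitrary noise can be derived from a Lagrangian and a potential. In this Letter we determine when this is so. We allow local Lagrangians of any order, with auxiliary fields that can be eliminated and with any dependence on the realization of the noise. For dispersive evolution systems with smooth nondegenerate noise, additive or multiplicative, we prove that almost surely any such Lagrangian can be replaced by one that is affine in the noise and valid for every realization. For $\square\psi=\Phi(\psi)+\xi$, with $\Phi$ genuinely nonlinear and $\square$ a scalar linear operator that is not an ordinary differential operator, the answer is explicit. A Lagrangian exists with positive probability if and only if a field-independent matrix turns the equation into a self-adjoint linear part plus the gradient of a potential.
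\end{abstract}

\maketitle

Hojman and coworkers \cite{HU,HHS} showed how to build Lagrangians for ordinary differential equations from their constants of motion. Mu\~noz, Ojeda, Sierra and Soldovieri \cite{Munoz} proposed to extend this to SPDEs with arbitrary noise and to extract a potential from the result. Their Lagrangian is a combination of the equations, with coefficients to be found case by case, and it is not shown that local coefficients exist. For deterministic field equations, explicit solutions of the inverse problem cover restricted classes. Anderson and Duchamp \cite{AD} treated scalar quasilinear equations of second order. Henneaux \cite{Henneaux} studied second order systems, and Biesecker \cite{Biesecker} solved the problem for the systems $u_{xy}=f(x,y,u,u_x,u_y)$. In these works the equations are multiplied by a function or a matrix. Differential operators as multipliers, and more general equivalences, have been related to conserved symplectic forms \cite{Khavkine,FY,Druzhkov,GG}, which leaves the task of finding those forms. On the stochastic side, Bismut \cite{Bismut} introduced stochastic Hamiltonian systems, and Milstein et al.\ \cite{MRT} and Pierret \cite{Pierret} characterized them in finite dimension, with the symplectic form given in advance. Finally, very general actions can be written if one adds response fields \cite{MSR} or gives up locality \cite{Tonti}.

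Our method uses the noise as a probe. A Lagrangian yields a conserved symplectic form. For a typical realization, the linear equations expressing this conservation must remain solvable when the noise is perturbed, and this constrains the form on pairs of linear waves. The last step is close in spirit to the resonance analysis of Zakharov and Schulman \cite{ZS} and to the symbol arguments of Khor'kova and Gessler \cite{Khorkova,Gessler}. To our knowledge, its combination with the genericity of the noise is new.

The aim of this Letter is to replace the proposal of \cite{Munoz} by necessary and sufficient conditions. Theorem 1 shows that a dispersive SPDE which is variational realization by realization is a stochastic Hamiltonian system, with no symplectic form assumed. Theorem 2 shows that a genuinely nonlinear semilinear SPDE is variational exactly when it has a potential. Neither theorem restricts the number of fields, the order of the equation or the order of the Lagrangian.

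We consider the equations
\begin{equation}
\square\psi-\Phi(x,\psi)-\xi=0,\qquad \psi\in\R^m, \label{spde}
\end{equation}
for $x$ in a connected open subset of $\R^{1+d}$, $d\ge1$. Here $\square$ is a scalar linear differential operator of order $r\ge1$ with real analytic coefficients, whose principal symbol is a nonzero polynomial at every point. The function $\Phi$ is real analytic and defined for all $\psi$. We also consider, with $x=(t,y)$, general evolution systems
\begin{equation}
\Delta\equiv\partial_tz-X_\xi[z]=0,\qquad X_\xi=X_0+\xi^aX_a . \label{evo}
\end{equation}
The vectors $X_0,X_a$ are real analytic functions of $x$ and of finitely many $\partial_y^\beta z$, each ranging over a connected open set. Repeated indices are summed. Locally, (\ref{spde}) takes the form (\ref{evo}) with $z=(\psi,\partial_t\psi,\dots,\partial_t^{r-1}\psi)$ and $t$ any noncharacteristic coordinate.

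The noise is a smooth random field such that, at each point, every finite set of its components and their derivatives has a joint density. An example is space-time white noise convolved with a compactly supported mollifier, at any scale, since the derivatives of the mollifier are linearly independent. Table 1 gives the conclusions for operators and forcing terms of the kinds listed in \cite{Munoz}.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Operator} & \textbf{Forcing term} & \textbf{Lagrangian formulation}\\ \hline
$\partial_t^2+\kappa\partial_t-\nabla^2$ & $\Phi(\psi)$, genuinely nonlinear & iff $G_0\Phi$ is a gradient, $G_0$ symmetric invertible\\ \hline
$\partial_t^2-\nabla^2$ & $\frac\omega2|\nabla\psi|^2$, $\omega\ne0$, $m=1$ & almost surely none\\ \hline
$\partial_t-\kappa\nabla^2$, $\kappa\neq0$ & any $\Phi(\psi,\nabla\psi)$ & none, for any noise\\ \hline
$\partial_t$ & $-\delta H/\delta\psi$, $m=1$ & none, for any noise\\ \hline
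$\partial_t$ & $\Phi(\psi)$, $m$ even & exists for every noise\\ \hline
\end{tabular}

\smallskip
{\footnotesize Table 1. The first two rows follow from the method of this Letter. The last three rest on known arguments, recalled below.}
\end{center}

We write $E$ for the Euler--Lagrange operator, a prime for linearization and a star for the formal adjoint, and we put $\ell=\Delta'=\partial_t-X_\xi'$. The symbol $\partial$ denotes a total derivative, and the subscript ``$,t$'' an explicit time derivative. A function or operator is \emph{spatial} if it contains no $t$-derivatives. A \emph{formal solution} at $x_0$ is a Taylor series solving (\ref{evo}), and \emph{on shell} means along formal solutions. The Cauchy data $\partial_y^\beta z(x_0)$ are free, so a spatial function that vanishes on shell is zero.

Fix a realization of the noise. A \emph{Lagrangian formulation} near a formal solution consists of a Lagrangian $L[\varphi]$, in any number of fields, and substitutions $\varphi=Y[z]$, $z=Z[\varphi]$, such that
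\begin{equation}
E(L)\circ Y\equiv0,\quad Z\circ Y\equiv z\pmod{\Delta},\qquad
\Delta\circ Z\equiv0,\quad Y\circ Z\equiv\varphi\pmod{E(L)}. \label{equiv}
\end{equation}
Here $L,Y,Z$ are smooth functions of $x$ and finitely many derivatives of the fields, defined near that solution. A congruence means that the difference is a finite combination, with coefficients of the same kind, of the indicated equations and their derivatives. The dependence on $x$ may encode the entire past and future of the noise.

This is the intrinsic notion of a Lagrangian equation \cite{GG}. It includes matrix multipliers, Legendre transformations and auxiliary fields that can be eliminated, but not fields that add degrees of freedom. It is unaffected by changes of coordinates or by passing from (\ref{spde}) to (\ref{evo}). We say that an equation \emph{has a formulation} if it has one near some formal solution.

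We first reduce any formulation to a standard form. The link with symplectic operators is known \cite{FY,Druzhkov}, and we give a proof because invertibility is essential later. For a spatial matrix operator $K$, put
\begin{equation}
\Sigma K=-K\ell-\ell^*K=[\partial_t,K]+KX_\xi'+X_\xi'^*K. \label{Sigma}
\end{equation}

\stm{Lemma 1} \emph{If (\ref{evo}) has a formulation then, on a smaller neighbourhood, there are spatial functions $\theta,H$ with}
\begin{equation}
E(\theta\cdot\partial_tz-H)=J\Delta,\qquad J=\theta'^*-\theta'. \label{std}
\end{equation}
\emph{The operator $J$ has an inverse that is a spatial differential operator, and $\Sigma J=0$ on shell.}

\pf The quantities $x$, $\partial_y^\beta z$ and $\partial^\alpha\Delta$ are coordinates on jet space. Expand $L\circ Y$ to first order in the $\partial^\alpha\Delta$, integrate by parts, and expand the resulting coefficient of $\Delta$. Up to a divergence, $L\circ Y=L_0+\theta\cdot\Delta+L_2$, where $L_0,\theta$ are spatial and $L_2$ is at least quadratic in the $\partial^\alpha\Delta$. Put $H=\theta\cdot X_\xi-L_0$. Both $E(L\circ Y)$ and $E(L_2)$ vanish on shell, hence so does
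\[
E(\theta\cdot\partial_tz-H)=J\Delta+\bigl(JX_\xi-\theta_{,t}-E(H)\bigr).
\]
The bracket is spatial, so it is zero. On shell, the linearization $J\ell$ of (\ref{std}) is self-adjoint. Since $J^*=-J$, this says $J\ell=-\ell^*J$, that is, $\Sigma J=0$.

Let $W=E(L)'=W^*$. On shell, (\ref{equiv}) linearizes to
\[
WY'=A\ell,\qquad Z'Y'=1+R\ell,\qquad \ell Z'=CW,\qquad Y'Z'=1+\tilde RW
\]
for some differential operators $A,R,C,\tilde R$. Along a formal solution these are matrices over the ring $\mathcal D$ of differential operators with formal power series coefficients. This ring is a Noetherian domain, so it has a skew field of fractions. Over that field, $Wv=0$ implies $\ell Z'v=0$. Then $Z'v=0$, because $\ell$ is monic in $\partial_t$, and so $v=0$. Thus the square matrix $W$ is invertible, and $ACW=WY'Z'=(1+W\tilde R)W$ gives $AC=1+W\tilde R$.

The second variation of $L\circ Y$ is $Y'^*A\ell$, and that of $L_2$ has the form $\ell^*S\ell$. Hence $Y'^*A=J+\ell^*S$. Multiply on the right by $CZ'^*$ and use $Y'^*W=\ell^*A^*$ and $Y'^*Z'^*=1+\ell^*R^*$. This gives $JCZ'^*=1+\ell^*(\cdots)$. By division, $CZ'^*=N+\ell N_1$ with $N$ spatial. As $J\ell=-\ell^*J$, we get $JN-1=\ell^*(\cdots)$. The left side is spatial, while the right side contains $\partial_t$ unless it vanishes. So $JN=1$, and taking adjoints gives $-N^*J=1$. \eop

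The randomness enters through the next lemma only. At a point $x_0$, the formal solutions for all possible noises are parametrized by the Cauchy data $\mathsf u=(\partial_y^\beta z(x_0))$ and the noise data $\mathsf v=(\partial^\alpha\xi(x_0))$. Let $\Sigma$ act on spatial operators $K$ of order at most $n$ with formal power series coefficients. The Taylor coefficients of $\Sigma K$ up to degree $j$ are obtained from finitely many of those of $K$ by a matrix that is analytic in finitely many of $(\mathsf u,\mathsf v)$. We call a formal solution \emph{regular} if, for all $n$ and $j$, this matrix has the largest rank that it attains for any data at $x_0$. We write $\mathcal I_n$ for the linear space of operators that agree, to arbitrarily high order at $x_0$, with operators $\Sigma K$ of this kind.

\stm{Lemma 2} \emph{(i) Almost surely, the regular formal solutions are dense among the formal solutions of the realized equation.}

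\emph{(ii) Let $(\mathsf u_\epsilon,\mathsf v_\epsilon)$ be continuous in $\epsilon$ and regular at $\epsilon=0$. Suppose that $\Sigma_\epsilon K_\epsilon=\epsilon^\nu c^\epsilon$, where $K_\epsilon$ has order at most $n$ and $c^\epsilon\to c$ coefficientwise. Then $c$ belongs to the space $\mathcal I_n$ of the solution at $\epsilon=0$.}

\pf (i) The irregular data at $x_0$ lie in the zero sets of countably many nonzero minors $F(\mathsf u,\mathsf v)$. For each $F$ choose $\mathsf u_*$ with $F(\mathsf u_*,\cdot)\not\equiv0$. This analytic function has a Lebesgue null zero set. So, almost surely, $F(\cdot,\mathsf v)\not\equiv0$ for every $F$ and every $x_0$ in a countable dense set. The zero sets of the $F(\cdot,\mathsf v)$ are then closed and nowhere dense, and Baire's theorem applies.

(ii) Each matrix has constant rank near $\epsilon=0$, so its image varies continuously. That image contains the truncation of $c^\epsilon$ for $\epsilon\ne0$, hence also in the limit. \eop

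To use (ii) we need symbols. Give $\partial_t$ weight $1$, each $\partial_y$ a weight $w>0$, and the components $z^i$ weights $w_i$. Variations $f^i,h^i$ have the weights of $z^i$, and coefficients have weight zero. We require that $(X_\xi'f)^i$ have weight at most $w_i+1$. Keeping the terms of exactly that weight and replacing $\partial_y$ by $k$ gives a matrix $\sigma(k)$. The polynomial $\det(\tau-\sigma(k))$ in $\zeta=(\tau,k)$ is weighted homogeneous.

We call (\ref{evo}) \emph{dispersive} if, for some choice of weights, this polynomial has no linear factor over $\C$ for any values of the arguments of $X_\xi$. Wave systems with $d\ge2$ are dispersive. So are Schr\"odinger and diffusion systems ($w=1/2$) and the Korteweg--de Vries equation ($w=1/3$). In all these cases, arbitrary lower order nonlinearities and noise terms are allowed.

Let $b(f,h)\neq0$ be spatial and bilinear, with formal coefficients. Keep its terms of highest weight, and replace $\partial_y$ by $k$ on $f$ and by $\tilde k$ on $h$. Then take the coefficient of the lowest monomial in $x-x_0$ that occurs, in the degree-lexicographic order. The result is a nonzero matrix of real polynomials $\beta(k,\tilde k)$, which we call the \emph{leading symbol}. Leading symbols of linear expressions and of elements of $\mathcal D$ are defined in the same way. With $\sigma$ evaluated at $x_0$, put $\Lambda\beta=\sigma(\tilde k)^T\beta+\beta\sigma(k)$.

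\stm{Lemma 3} \emph{Fix a formal solution. Let $c(\eta)$ be a spatial operator whose coefficients are linear in a scalar $\eta$ and its $y$-derivatives. Define $b$ by $h\cdot c(\eta)f=\eta\,b(f,h)+{}$divergence. Suppose that $c\ne0$ and that $c(\eta)\in\mathcal I_n$ for every formal series $\eta$. Then $b\ne0$, and its leading symbol satisfies}
\begin{equation}
q(\Lambda,k+\tilde k)\,\beta=0 \label{res}
\end{equation}
\emph{for some nonzero polynomial $q$.}

\pf If $b=0$, varying $h$ gives $c=0$. So $b\ne0$. Listing the coefficients of operators, regard $\Sigma$ as a matrix and $c$ as a column over $\mathcal D$. Let $\rho$ be a row over $\mathcal D$ with $\rho\Sigma=0$. Then $\rho\,c(\eta)$ vanishes to all orders for every $\eta$, so $\rho c=0$. By linear algebra over the skew field of fractions, $c$ is a right linear combination of the columns of $\Sigma$. Clearing denominators, we find $Q\in\mathcal D\setminus\{0\}$ and an operator $K=K(\eta)$, linear in $\eta$ and its derivatives, with $c(Q\eta)=\Sigma K(\eta)$. By (\ref{Sigma}), up to a divergence,
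\[
\eta\,Q^*b(f,h)=-K^*h\cdot\ell f-\ell h\cdot Kf .
\]
Take the variational derivative in $\eta$. It shows that $Q^*b$ vanishes once $\partial_tf$ and $\partial_th$ are replaced by $X_\xi'f$ and $X_\xi'h$. On terms of highest weight, $\partial_t$ then acts as $\Lambda$ and $\partial_y$ as multiplication by $k+\tilde k$, since derivatives falling on coefficients give lower weight. Taking the lowest monomial in $x-x_0$ gives (\ref{res}), with $q$ the leading symbol of $Q^*$. \eop

\stm{Lemma 4} \emph{Let $\mathcal Z,\tilde{\mathcal Z}\subset\C^{1+d}$ be irreducible components of the zero set of a weighted homogeneous polynomial. If $q\ne0$ and $q(\zeta+\tilde\zeta)$ vanishes on $\mathcal Z\times\tilde{\mathcal Z}$, then $\mathcal Z=\tilde{\mathcal Z}$ is a hyperplane.}

\pf Both components contain the origin. The Zariski closure of $\mathcal Z+\tilde{\mathcal Z}$ is irreducible, proper, and contains both hypersurfaces, so it equals each of them. Thus $\mathcal Z$ is closed under addition. Being algebraic, it contains the line through each of its points and the origin, so it is a linear subspace. \eop

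We can now settle the variational question for dispersive systems.

\stm{Theorem 1} \emph{Let (\ref{evo}) be dispersive. Almost surely, if it has a formulation, then on a smaller neighbourhood there are spatial functions $\theta,H_0,H_a$ such that}
\begin{equation}
E\bigl(\theta\cdot\partial_tz-H_0-\tilde\xi^aH_a\bigr)=J\,(\partial_tz-X_{\tilde\xi})\quad\text{\emph{for every smooth} }\tilde\xi, \label{bismut}
\end{equation}
\emph{where $J=\theta'^*-\theta'$ is the invertible operator of Lemma 1. Hence either one Lagrangian, affine in the noise, serves for all noises, or almost no realization has any formulation.}

\pf Take a realization as in Lemma 2(i), and $\theta,H,J$ as in Lemma 1. For a spatial vector $T[z]$, put $\mathcal L_TJ=\partial_TJ+JT'+T'^*J$, where $\partial_T$ differentiates the coefficients of $J$ along $T$. On a formal solution with any noise $\tilde\xi$, the operator $J[z]$ satisfies $\Sigma J=J_{,t}+\mathcal L_{X_{\tilde\xi}}J$. This expression is spatial, and for $\tilde\xi=\xi$ it vanishes identically.

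Fix a regular formal solution and an index $a$. Add $\epsilon\eta$ to $\xi^a$, keep the Cauchy data, and call the new formal solution $z_\epsilon$. Then
\[
\Sigma_\epsilon\bigl(J[z_\epsilon]\bigr)=\epsilon\,(\mathcal L_{\eta X_a}J)[z_\epsilon].
\]
By Lemma 2(ii), $c(\eta)=\mathcal L_{\eta X_a}J$ lies in $\mathcal I_n$ for all $\eta$, where $n$ is the order of $J$. If $c\ne0$, Lemma 3 gives (\ref{res}) with $\beta\neq0$.

The eigenvalues of $q(\Lambda,k+\tilde k)$ are the numbers $q(\zeta+\tilde\zeta)$, where $\zeta=(\tau,k)$ and $\tilde\zeta=(\tilde\tau,\tilde k)$ are zeros of $\det(\tau-\sigma(k))$. No component of this zero set is a hyperplane. By Lemma 4, the pairs of zeros with $q(\zeta+\tilde\zeta)=0$ form a variety of dimension less than $2d$. So $q(\Lambda,k+\tilde k)$ is invertible for generic $(k,\tilde k)$, which contradicts $\beta\ne0$. Hence $c=0$ along every regular formal solution. By density and continuity,
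\begin{equation}
\mathcal L_{\eta X_a}J=0\quad\text{for all }\eta\text{ and }a. \label{inv}
\end{equation}

The operator $J$ represents an exact two-form, so Cartan's formula gives $(JT)'-(JT)'^*=\mathcal L_TJ$ \cite{Dorfman}. Thus $J(\eta X_a)$ has a self-adjoint linearization. By the Helmholtz theorem \cite[Theorem 5.92]{Olver}, such an expression is an Euler--Lagrange expression on any neighbourhood that is star-shaped in the fields, with a Lagrangian given by the homotopy formula. That formula is linear in $\eta$, so integration by parts gives $J(\eta X_a)=E(\eta H_a)$ with $H_a$ spatial and independent of $\eta$. Subtract $(\tilde\xi-\xi)^aH_a$ from the Lagrangian in (\ref{std}) and put $H_0=H-\xi^aH_a$. This gives (\ref{bismut}), which is a formulation because $J$ is invertible. \eop

Equation (\ref{bismut}) is the field version of Bismut's stochastic Hamiltonian form. For additive noise on all components, (\ref{inv}) says that $J$ does not depend on the field.

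As an example, take $\partial_tz=i(\partial_y^2z+(\partial_yz)^2)+\xi$, with $z$ and $\xi$ complex and $d=1$. For $\xi=0$, the substitution $\varphi=e^z$ gives the Schr\"odinger equation, which is variational. With noise, $J$ must be independent of $z$. Varying $\partial_yz$ by $-i\alpha/2$ in $\Sigma J=0$ then gives $J\alpha\partial_y=\partial_y\alpha J$ for every real function $\alpha$. Applied to a constant vector $v$, this forces $Jv=0$. So almost surely no formulation survives.

We turn to the potential. We call $\square$ \emph{ordinary} if, in some local analytic coordinates, it contains derivatives in one coordinate only. We call $\Phi$ \emph{genuinely nonlinear} if, for some $x$, no nontrivial linear combination of the components of $\Phi(x,\cdot)$ is affine. By analyticity this then holds on a dense open set of $x$. For $m=1$ it only says that $\Phi$ is not affine. The next theorem needs no dispersiveness, so it covers wave equations with $d=1$ and arbitrary multiple characteristics.

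\stm{Theorem 2} \emph{Let $\square$ be not ordinary and $\Phi$ genuinely nonlinear. Suppose that on some open set there are a smooth invertible matrix $G(x)$, a self-adjoint linear operator $\mathcal K$ and a potential $V(x,\psi)$ with}
\begin{equation}
G\,\bigl(\square\psi-\Phi(x,\psi)\bigr)=\mathcal K\psi+\partial V/\partial\psi . \label{pot}
\end{equation}
\emph{Then, for every noise, (\ref{spde}) has the Lagrangian}
\begin{equation}
L=\tfrac12\,\psi\cdot\mathcal K\psi+V(x,\psi)-\psi\cdot G\xi . \label{Lpot}
\end{equation}
\emph{If there are no such $G,\mathcal K,V$, then almost surely (\ref{spde}) has no formulation.}

\pf The first claim is a direct computation. For the second, we derive (\ref{pot}) from a formulation for a realization as in Lemma 2(i).

\emph{Step 1: coordinates.} Near each point of a dense open set we can choose coordinates and a weight $w\ge1$ with the following properties. After division of the equation by a function, $\square$ is $\partial_t^r$ plus terms of lower order in $\partial_t$ and of weight at most $r$. Moreover, its weighted symbol $p(\zeta)$ is nowhere a power of a linear form.

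Indeed, if the usual principal symbol is not identically a multiple of such a power, take $w=1$ and $t$ noncharacteristic. Otherwise the linear form defines an analytic vector field, which we straighten to $\partial_t$. Then $\square$ is $\partial_t^r$ plus terms of order less than $r$. Since $\square$ is not ordinary, some term $\partial_t^j\partial_y^\beta$ with $\beta\ne0$ is present. Let $w>1$ be the least value of $(r-j)/|\beta|$ over these terms. On a dense open set, $p$ contains both $\tau^r$ and a monomial of lower degree, so it is not a power of a linear form.

Countably many such charts cover a dense open set, and we may take $\Phi$ genuinely nonlinear at each of their points. The assumption on the noise is preserved, so Lemma 2(i) holds in all charts at once. A formulation restricts to one of them, because formal solutions exist near a given one over all nearby points.

Write variations as $f=(f_0,\dots,f_{r-1})$, where $f_j$ is the variation of $\partial_t^j\psi$ and has weight $j$. We represent $\partial_y^\beta f_j$ by $\tau^jk^\beta$. Leading symbols then have degree less than $r$ in $\tau$ and in $\tilde\tau$, and $\Lambda$ is multiplication by $\tau+\tilde\tau$ modulo $p(\zeta)$ and $p(\tilde\zeta)$. So (\ref{res}) reads
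\begin{equation}
q(\zeta+\tilde\zeta)\,\beta\equiv0\pmod{p(\zeta),\,p(\tilde\zeta)}, \label{res2}
\end{equation}
with $p$ evaluated at $x_0$. Put $U=\partial\Phi/\partial\psi$, and let $Bf=(Jf)_{r-1}$ be the last block row of $J$.

\emph{Step 2: $B$ is a matrix.} Take a regular formal solution $\psi$, a vector $e\in\R^m$ and a scalar series $\eta$. Then $\psi+\epsilon\eta e$ is a formal solution for a noise that depends continuously on $\epsilon$. Keep $J$ frozen at $\psi$. Only $U$ changes in $X_\xi'$, so
\[
\Sigma_\epsilon J=\sum_{\nu\ge1}\epsilon^\nu c_\nu(\eta^\nu),
\]
with $c_\nu$ linear in its argument. Since $J^*=-J$, the bilinear expression attached to $c_\nu$ in Lemma 3 is
\[
b_\nu=h_0\cdot S_\nu f-f_0\cdot S_\nu h,\qquad S_\nu=U_\nu^TB,\qquad U_\nu=\frac1{\nu!}(e\cdot\partial_\psi)^\nu U .
\]
If $S_\nu$ has positive weight and leading symbol $s$, then $b_\nu\ne0$, with leading symbol $s(\zeta)-s(\tilde\zeta)^T$. If $S_\nu$ has weight zero and $b_\nu\neq0$, the leading symbol is a nonzero constant matrix.

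We show by induction that $c_\nu=0$. If $c_1,\dots,c_{\nu-1}$ vanish, Lemma 2(ii) gives $c_\nu(\eta^\nu)\in\mathcal I_n$. Every series with positive constant term is a $\nu$-th power, and these span all series. So if $c_\nu\ne0$, Lemma 3 gives (\ref{res2}).

Let $p_1$ be an irreducible factor of $p$ over $\C$, with multiplicity $j$ and zero set $\mathcal Z$. Choose $\tilde{\mathcal Z}=\mathcal Z$ if $p_1$ is not linear. Otherwise choose a different component of $\{p=0\}$, which exists by Step 1. By Lemma 4 we can fix $\tilde\zeta\in\tilde{\mathcal Z}$ such that $p_1$ does not divide $q(\cdot+\tilde\zeta)$. Then (\ref{res2}) shows that $p_1^j$ divides $\beta(\cdot,\tilde\zeta)$. This is impossible for a nonzero constant. In the other case, $p_1^j$ is weighted homogeneous, so it divides the homogeneous part $s(\zeta)$ separately. As $p_1$ was arbitrary, $p$ divides $s$. But $s\neq0$ has degree less than $r$ in $\tau$, a contradiction.

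Hence every $c_\nu$ vanishes, and no $S_\nu$ has positive weight. By genuine nonlinearity, the columns of the matrices $U_\nu$ at $x_0$ span $\R^m$ as $\nu$ and $e$ vary. So all terms of positive weight in $B$ vanish at $x_0$. By density, $Bf=gf_0$ throughout the neighbourhood, for a matrix $g[z]$.

\emph{Step 3: $g$ is a multiplier.} The last block row of $JN=1$ shows that $g$ is invertible. Write $\mathcal P=\square-U=\partial_t^r-\sum_{j<r}A_j\partial_t^j$ with $A_j$ spatial. If $\ell f=0$, then $h=Jf$ satisfies $\ell^*h=0$, that is,
\begin{equation}
h_{j-1}=-\partial_th_j-A_j^*h_{r-1}\quad(0\le j<r),\qquad h_{-1}=0 . \label{adj}
\end{equation}
Starting from $h_{r-1}=gf_0$, the recursion shows that $f_{r-1}$ has coefficient $(-1)^{r-1}g$ in $h_0$. Since $J^*=-J$, we get $g^T=(-1)^rg$. The last equation of the recursion is $\mathcal P^*(gf_0)=0$. So the operator $\mathcal P^*g-(-1)^rg\mathcal P$ annihilates all formal solutions of $\mathcal Pf_0=0$. It has order less than $r$ in $\partial_t$, so it is zero. Therefore, on shell,
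\begin{equation}
\mathcal P^*g=g^T\mathcal P. \label{mult}
\end{equation}

\emph{Step 4: $g$ does not depend on the field.} By (\ref{mult}), the operator $\square^*\gamma-(-1)^r\gamma\,\square$ has order zero for each entry $\gamma$ of $g$. Some entry is nonzero, so $\square^*$ has weighted symbol $(-1)^rp$. For $1\le j<r$, the coefficient of $\partial_t^j$ gives an equation $R_j\gamma=0$. Here $R_j$ is a linear operator whose coefficients depend on $x$ only and whose weighted symbol is a nonzero multiple of $\partial_\tau^jp$. Linearizing, we find $R_j(\gamma'f)=0$ whenever $\ell f=0$.

Suppose that $\gamma'f$ is nonzero along some formal solution, with leading symbol $s$. Then $p$ divides $s\,\partial_\tau^jp$ for $1\le j<r$. Let $p_1$ be an irreducible factor of $p$, with multiplicity $j$. If $j=r$, then $p_1$ has weight $1$ and is linear, which Step 1 excludes. So $j<r$. We may take $p_1$ monic in $\tau$, so it does not divide $\partial_\tau^jp$, and $p_1^j$ divides $s$. Thus $p$ divides $s$, again a contradiction. Hence $\gamma'=0$ and $g=g(x)$.

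\emph{Step 5: the potential.} Put $G=g^T$. By (\ref{mult}), $G(\square-U(x,\psi))$ is self-adjoint for $\psi$ in an open set, and hence for all $\psi$ by analyticity. So $\mathcal K=G(\square-U(x,0))$ is self-adjoint and $G(U(x,\psi)-U(x,0))$ is symmetric. Then (\ref{pot}) holds with
\[
V(x,\psi)=\int_0^1\psi\cdot G\bigl[\lambda\,U(x,0)\psi-\Phi(x,\lambda\psi)\bigr]\,d\lambda .
\]
Undoing the normalization of Step 1 multiplies $G$, $\mathcal K$ and $V$ by scalar functions of $x$. \eop

For constant coefficients and even order, the criterion becomes algebraic.

\stm{Corollary} \emph{In Theorem 2, let $\square=P(\partial)$ have constant coefficients and even order, and let $\Phi=\Phi(\psi)$. Then (\ref{pot}) is solvable if and only if $P(-\zeta-a)=P(\zeta)$ for some real vector $a$, and $G_0\Phi$ is a gradient for some constant symmetric invertible matrix $G_0$. One can take $G=e^{a\cdot x}G_0$.}

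\pf Sufficiency is immediate. Conversely, $G(\square-U)$ is self-adjoint, and its terms of highest order give $G^T=G$. In $G\square-\square^*G=GU-U^TG$, the left side is a symmetric array of operators and the right side is antisymmetric, so both vanish. Take for $G_0$ any value of $G$.

A nonzero entry $\gamma$ of $G$ satisfies $P(-\partial)\gamma=\gamma P(\partial)$. So the coefficients in $\zeta$ of $P(-\zeta-a)-P(\zeta)$, which are polynomials in $a$, annihilate $\gamma$ when $a$ is replaced by $\partial$. They generate a proper ideal, which has a complex zero $a$ by the Nullstellensatz. Then $\bar a$ is also a zero. So $P$ is invariant under translation by $a-\bar a$, and hence by all its complex multiples. Therefore $\mathrm{Re}\,a$ is a zero too. \eop

This gives the first row of Table 1, with $G=e^{\kappa t}G_0$. For instance, take $\Phi=(1+i)|\psi|^2\psi$ on $\C=\R^2$. The matrices $U$ span $(1+i)$ times the symmetric matrices, so $G_0$ would be a real multiple of $(1+i)^{-1}$, which is not symmetric. The wave equation with this force almost surely has no formulation, in any dimension.

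For the second row, take $w=1$ and $p=\tau^2-|k|^2$, and deform a regular solution to $\psi+\epsilon\eta$ as in Step 2. Then
\[
b=-\omega\,\nabla\cdot(Bf\,\nabla h_0-Bh\,\nabla f_0),\qquad Bf=J_{10}f_0+J_{11}f_1 .
\]
The operator $B$ is nonzero because $J$ is invertible. Its weight $\mu$ is even. Indeed, $J_{11}$ is skew-adjoint, so it is zero or of odd order. Also, (\ref{adj}) and $J^*=-J$ give $J_{10}^*-J_{10}=[\partial_t,J_{11}]$, so $J_{10}$ has even order if its order exceeds that of $J_{11}$.

Let $s$ be the leading symbol of $B$, and consider $\beta=(k+\tilde k)\cdot(s(\zeta)\tilde k-s(\tilde\zeta)k)$. Choose a component $\mathcal Z$ of $\{p=0\}$ on which $s\not\equiv0$, and choose $\tilde{\mathcal Z}$ as in Step 2. The part of $\beta$ of highest degree in $\zeta$ is $s(\zeta)\,k\cdot\tilde k$ if $\mu\ge2$, and $-s|k|^2$ if $\mu=0$. Neither vanishes identically on $\mathcal Z\times\tilde{\mathcal Z}$, so $\beta$ does not either. Thus $-\omega\beta$ is the leading symbol of $b$, and (\ref{res2}) contradicts Lemma 4.

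The remaining rows do not involve randomness. In the third, the principal symbol of $\Sigma J$ is $2\kappa|k|^2$ times that of $J$, so $J=0$. This is the usual argument for evolution equations of even order \cite{FY}. In the fourth, $J$ is an invertible scalar differential operator, hence a nonzero function, and it cannot be skew-adjoint. In the fifth, the initial values $D_1,\dots,D_m$ of a trajectory are smooth local functions of $(x,\psi)$, and $\sum_jD_{2j-1}\partial_tD_{2j}$ is the Lagrangian of \cite{HU}.

The structural hypotheses cannot be omitted. The system $\partial_tz^1=(z^1)^2+\xi^1$, $\partial_tz^2=\xi^2$ is not dispersive, and it has a formulation for every noise by the last construction. If (\ref{bismut}) held, $J$ would be independent of the field. Varying $z^1$ in $\Sigma J=0$ would then give $J\Pi+\Pi J=0$ with $\Pi=\mathrm{diag}(1,0)$, so the first column of $J$ would vanish. Likewise, with $\square=\partial_t$ and $\Phi=((\psi^1)^2,(\psi^2)^2)$ there is always a formulation, but (\ref{pot}) fails. It would require $G$ to be antisymmetric and $G\,\mathrm{diag}(\psi^1,\psi^2)$ to be symmetric for all $\psi$.

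Finally, take $\Phi=0$, $m=1$ and $\square=\partial_t\partial_y-t\partial_t-e^{ty}$. The Laplace transformation $\varphi=e^{-ty}\partial_t\psi$, $\psi=\partial_y\varphi-e^{-ty}\xi$ turns (\ref{spde}) into the variational equation $\partial_t\partial_y\varphi-e^{ty}\varphi=\partial_t(e^{-ty}\xi)$. Yet (\ref{pot}) would require $\partial_tG=0$ and $\partial_yG=-2tG$, which force $G=0$.

In summary, the construction that gives Lagrangians for ordinary equations does not extend to SPDEs in general, and we have found the conditions that take its place. A dispersive system has a local Lagrangian with positive probability exactly when it has the form (\ref{bismut}). A genuinely nonlinear equation (\ref{spde}) with a non-ordinary operator has one exactly when it has the potential (\ref{pot}). In both cases, allowing the Lagrangian to depend on the history of the noise gains nothing. In the second case, higher derivatives and eliminable auxiliary fields gain nothing either.

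These results are local, and the nonexistence statements concern smooth noise. The Lagrangians (\ref{bismut}) and (\ref{Lpot}) are affine in the noise, so on smooth fields they also make sense for white noise. We have not proved a converse for unmollified white noise, and we make no claim about stationary distributions.

\end{document}
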